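\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\eps}{\varepsilon}

\title{Spanning loose trees at the perfect matching threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os, S\'ark\"ozy and Szemer\'edi proved that, asymptotically, the minimum degree which forces a perfect matching in a graph also forces every spanning tree of bounded degree. Pehova and Petrova conjectured the same for loose trees in $k$-uniform hypergraphs and minimum $\ell$-degree, for all $1\le\ell<k$. We prove this conjecture, with the image of the root prescribed.

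We also allow large degrees. For $\ell\ge2$, the tree may have maximum degree $cn$. For $\ell=1$, it may have maximum degree $n^c$, and the optimal $cn/\log n$ if $k=3$ or $k\ge500$. Finally, for all $\ell\ge2$ we determine the threshold for rooted spanning loose trees with no restriction on degrees. In particular, for $k\ge5$, relative minimum $(k-2)$-degree $1/2+o(1)$ forces every spanning loose tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS95} proved that minimum degree $(1/2+\gamma)n$ forces a large $n$-vertex graph to contain each $n$-vertex tree of bounded degree. They later allowed the tree to have maximum degree $cn/\log n$, which is optimal up to the constant~\cite{KSS01}. We study the corresponding questions for $k$-uniform hypergraphs, or \emph{$k$-graphs}.

A \emph{$k$-loose tree} is built from a single vertex by repeatedly adding an edge made of one old vertex and $k-1$ new ones. We write $\Delta_1(T)$ for its maximum vertex degree. For an $n$-vertex $k$-graph $G$, let $\delta_\ell(G)$ be the least number of edges containing an $\ell$-set, and let $\od_\ell(G)=\delta_\ell(G)/\binom n{k-\ell}$. Let $\delta^T_{k,\ell}$ be the infimum of all $\delta$ such that, for each $\Delta$, every sufficiently large $k$-graph $G$ with $\od_\ell(G)\ge\delta$ contains every spanning $k$-loose tree $T$ with $\Delta_1(T)\le\Delta$. Define $\delta^{PM}_{k,\ell}$ in the same way for perfect matchings, assuming $k\mid n$.

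The second threshold is now known. By work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and the recent proof of Feige's conjecture~\cite{FHWYZZ,NW} (see also~\cite{MS}),
\begin{equation}\label{eq:PM}
\delta^{PM}_{k,\ell}=\max\left\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-\ell}\right\},
\end{equation}
and the constructions for the lower bound exist for every large $n$ divisible by $k$.

There are arbitrarily large $k$-loose trees of maximum degree $2$ with a perfect matching. To obtain one, start from an edge, and repeatedly attach an edge at a vertex of degree one, followed by an edge at each of its $k-1$ new vertices. Hence $\delta^T_{k,\ell}\ge\delta^{PM}_{k,\ell}$.

\begin{conjecture}[Pehova and Petrova~\cite{PP}]\label{conj}
We have $\delta^T_{k,\ell}=\delta^{PM}_{k,\ell}$ whenever $1\le\ell<k$.
\end{conjecture}

The case $\ell=k-1$ follows from a theorem of Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} on tight trees, and Pehova and Petrova~\cite{PP} settled $(k,\ell)=(3,1)$. The closest result to ours is the following.

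\begin{theorem}[Chen and Lo~\cite{CL}]\label{thm:CL}
If $k\ge4$, then $\delta^T_{k,k-2}=1/2=\delta^{PM}_{k,k-2}$.
\end{theorem}

We know of no other resolved case. Chen and Lo also asked whether the image of the root can be prescribed, and how large $\Delta_1(T)$ can be. Rao, Sanhueza-Matamala, Sun, Wang and Zhou~\cite{RSSWZ} treated the subclass of loose trees which are expansions of graph trees. For this subclass they allowed maximum degree $cn/\log n$ when $\ell=k-1$.

Our main result proves Conjecture~\ref{conj} in a stronger form. The case $k=2$ of the conjecture is~\cite{KSS95}, so we assume $k\ge3$ throughout.

\begin{theorem}\label{thm:main}
For all $k\ge3$, $1\le\ell<k$ and $\gamma>0$, there exist $c>0$ and $n_0$ such that the following holds. Let $G$ be a $k$-graph on $n\ge n_0$ vertices with $\od_\ell(G)\ge\delta^{PM}_{k,\ell}+\gamma$. Let $T$ be an $n$-vertex $k$-loose tree with
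\[
\Delta_1(T)\le\begin{cases}
cn&\text{if }\ell\ge2,\\
cn/\log n&\text{if }\ell=1\text{ and either }k=3\text{ or }k\ge500,\\
n^c&\text{if }\ell=1\text{ and }4\le k<500.
\end{cases}
\]
Then for all $r\in V(T)$ and $v\in V(G)$, there is an embedding of $T$ in $G$ which maps $r$ to $v$. In particular, $\delta^T_{k,\ell}=\delta^{PM}_{k,\ell}$.
\end{theorem}

For $\ell\ge2$, we also find the threshold for rooted trees of arbitrary degree.

\begin{theorem}\label{thm:all}
For all $2\le\ell<k$ and $\gamma>0$, there exists $n_0$ such that the following holds. Let $G$ be a $k$-graph on $n\ge n_0$ vertices with $\od_\ell(G)\ge\delta^{PM}_{k-1,\ell-1}+\gamma$, and let $T$ be any $n$-vertex $k$-loose tree. Then for all $r\in V(T)$ and $v\in V(G)$, there is an embedding of $T$ in $G$ which maps $r$ to $v$.
\end{theorem}

By~\eqref{eq:PM}, we have $\delta^{PM}_{k-1,\ell-1}=1/2=\delta^{PM}_{k,\ell}$ if $\ell=k-1$ or $k-\ell\le(k-2)\ln2$. So for $k\ge5$, the bound on the degrees can be dropped from Theorem~\ref{thm:CL} altogether.

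The constant in Theorem~\ref{thm:all} is best possible. Indeed, let $T$ be a spanning star with centre $r$, let $G-v$ be complete, and let the link of $v$ have no perfect matching. For $\ell=1$, the order $n/\log n$ in Theorem~\ref{thm:main} is best possible, by the argument of~\cite{KSS01}. Let $G$ consist of the $k$-cliques of the random graph $G(n,p)$, for a constant $p$ close to $1$. With high probability $\od_1(G)$ is close to $1$, and $G(n,p)$ has no dominating set of size at most $a\log n$, for some $a=a(p)>0$. Then $G$ does not contain the spanning tree obtained by distributing pendant edges evenly over a loose path with about $(a/2)\log n$ vertices. For $\ell=1$ and $4\le k<500$, our bound on $\Delta_1(T)$ falls short of this order.

\medskip\noindent\textbf{Paper organization:} Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:cond} introduces a sufficient condition for embedding almost spanning trees, and Section~\ref{sec:reg} sets up the regularity lemma. We prove both theorems in Section~\ref{sec:embed}, assuming one case of the condition, which is verified in Section~\ref{sec:two}. Section~\ref{sec:remark} contains open problems.

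\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants in a hierarchy $a\ll b$ are chosen from right to left, and we ignore rounding where it does not matter. We write $S+u$ and $S-u$ for adding and removing an element. The \emph{link} $L_G(u)$ consists of all $S$ with $S+u\in E(G)$. By $\od_0(J)$ we mean the edge density of $J$. For a function $f$ on vertices, $\bar f$ is its mean, and $f(S)$ is the sum of $f$ over the entries of a set, multiset or tuple $S$. We put $x^+=\max\{x,0\}$.

\subsection{Structure of loose trees}
Let $T$ be a $k$-loose tree rooted at $r$. The vertex of an edge closest to $r$ is the \emph{parent} of that edge, and the other $k-1$ vertices are its \emph{children}. The \emph{depth} of a vertex is the number of edges on the path joining it to $r$.

Let $r\in W\subseteq V(T)$, and let $e$ be an edge with parent $w\in W$. Start with $e$, and keep adding the edges whose parent has been reached and is not in $W$. The resulting tree, rooted at $w$, is a \emph{$W$-branch}. The $W$-branches partition $E(T)$. We always list them so that every initial segment forms a subtree containing $r$.

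\begin{lemma}\label{lem:cut}
Let $1/n\ll\xi,1/k$, and let $T$ be a $k$-loose tree rooted at $r$ with at most $n$ vertices. There is a set $W\ni r$ with $|W|\le1+1/\xi$ such that every $W$-branch has at most $k\xi n$ vertices.
\end{lemma}

\begin{proof}
While some vertex has more than $\xi n$ descendants, put a deepest such vertex into $W$ and delete its descendants. This happens at most $1/\xi$ times. Finally add $r$ to $W$. Each branch has at most $1+(k-1)(\xi n+1)\le k\xi n$ vertices.
\end{proof}

\subsection{Probabilistic tools}
The following sharp form of Feige's conjecture was proved in~\cite{FHWYZZ}; see also~\cite[Theorem~2]{MS}.

\begin{theorem}\label{thm:feige}
Let $X_1,\dots,X_m$ be independent nonnegative random variables with means at most $1$, and let $\lambda\ge m+1$. Then $\Prob(X_1+\dots+X_m<\lambda)\ge(1-1/\lambda)^m$.
\end{theorem}

We use two standard concentration bounds. First, if $Y_1,Y_2,\ldots\in[0,C]$ is a finite sequence adapted to a filtration $(\mathcal F_i)$, then
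\begin{equation}\label{eq:chernoff}
\Prob\Big(\sum_iY_i\le\mu/2\ \text{ and }\ \sum_i\E[Y_i\mid\mathcal F_{i-1}]\ge\mu\Big)\le e^{-\mu/(8C)}.
\end{equation}
Second, by Azuma's inequality, passing to a uniformly random $s$-set of vertices changes the density of a hypergraph of bounded uniformity by more than $\eps$ with probability at most $2e^{-\Omega(\eps^2s)}$. The same holds for random subsets of the classes of a partite hypergraph. Applied to links, this shows that large random sets inherit relative minimum degrees up to a small error.

\section{Proof sketch of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:sketch}

As in~\cite{CL,PSS,PP}, the embedding has three steps.

\smallskip\noindent\textbf{Step 1: find absorbers.} We embed a small subtree at random. Any uncovered vertex can then replace many of its vertices of degree one. Absorption by switching goes back to~\cite{BHKMPP,BMPP}, and switches at vertices of degree one are used in~\cite{RSSWZ}. The random embedding is what lets us handle large degrees.

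\smallskip\noindent\textbf{Step 2: embed an almost spanning tree.} We cut the tree into small branches and assign them, one at a time, to clusters of a regular partition. Each branch goes to a bounded set of clusters which inherits the degree condition; compare~\cite{Lang}.

\smallskip\noindent\textbf{Step 3: complete the embedding.} We add the remaining edges by switching.

\smallskip
The main issue is to use the clusters evenly in Step~2. Chen and Lo~\cite{CL} do this by steering a whole branch into a chosen edge of the reduced graph, which needs their reachability and rotatability properties. We only ask that the branch lands, on average, in clusters that are no fuller than the average cluster. For this we use a random homomorphism, in the spirit of the random allocations of K\"uhn, Mycroft and Osthus~\cite{KMO}. From some depth $j$ onwards, it moves at random inside the edges of a perfect matching. The first $j$ levels are chosen by an optimisation.

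We have no control over vertices of depth less than $j$, so $j$ determines how large the degrees may be. A short argument gives a bounded $j$, and this already proves Conjecture~\ref{conj}. Theorem~\ref{thm:all} corresponds to $j=1$. The first two bounds of Theorem~\ref{thm:main} need $j=2$, which is the subject of Section~\ref{sec:two}.

\section{A sufficient condition for embedding almost spanning trees}\label{sec:cond}

Let $R$ be a $k$-graph without isolated vertices, and let $J$ be a nonempty $(k-1)$-graph on the same vertex set $V$. One should think of $J$ as the link of the image of the root. For $f\colon V\to\mathbb R$, define
\[
Hf(u)=\min_{S\in L_R(u)}\frac{f(S)}{k-1}\qquad\text{and}\qquad H_Jf=\min_{S\in J}\frac{f(S)}{k-1}.
\]
Thus $Hf$ is a function and $H_Jf$ is a number.

\begin{defn}
The pair $(R,J)$ is \emph{$(j,\beta)$-balanced} if $R$ has a perfect matching and $H_JH^{j-1}f\le\bar f+\beta$ for every $f\colon V\to[0,1]$.
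\end{defn}

Given a perfect matching of $R$, let $Pf(u)$ be the average of $f$ over the other vertices of the matching edge containing $u$. Then $Hf\le Pf$ and $\overline{Pf}=\bar f$.

\begin{lemma}\label{lem:hom}
Let $(R,J)$ be $(j,\beta)$-balanced and let $y\colon V\to[0,1]$. Let $B$ be a $k$-loose tree rooted at $w$, and let $D$ be its set of vertices of depth at least $j$. There is a map $\phi\colon V(B)-w\to V$ such that $\phi(e-w)\in J$ for all edges $e\ni w$, $\phi(e)\in R$ for all other edges $e$, and
\[
\sum_{a\in D}y(\phi(a))\le|D|(\bar y+\beta).
\]
\end{lemma}

\begin{proof}
Let $n_i$ be the number of vertices of depth $i$. Put $f=|D|^{-1}\sum_{i\ge j}n_iP^{i-j}y$, or $f=y$ if $D$ is empty. Then $f$ takes values in $[0,1]$ and $\bar f=\bar y$.

We define $\phi$ from the root downwards. The children of each edge are mapped to a set $S$ by an independent, uniformly random bijection. We choose $S$ as follows, with a fixed rule for breaking ties.
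\begin{itemize}
\item If the parent is $w$, then $S\in J$ minimises $H^{j-1}f(S)$.
\item If the parent has depth $i\in[1,j-1]$ and image $u$, then $S\in L_R(u)$ minimises $H^{j-1-i}f(S)$.
\item If the parent has depth at least $j$ and image $u$, then $S+u$ is a matching edge.
\end{itemize}
The images of all vertices of depth $j$ have the same law $\nu$, and $\E_\nu f=H_JH^{j-1}f$. A vertex $a$ of depth $i\ge j$ satisfies $\E\,y(\phi(a))=\E_\nu P^{i-j}y$. So the expected value of the sum is $|D|\,\E_\nu f\le|D|(\bar y+\beta)$.
\end{proof}

We work in three settings.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\delta=\delta^{PM}_{k,\ell}$.
\item\label{S2} $\delta=\delta^{PM}_{k,\ell}$, and either $2\le\ell\le k-2$, or $(k,\ell)=(3,1)$, or $\ell=1$ and $k\ge500$.
\item\label{S3} $\ell\ge2$ and $\delta=\delta^{PM}_{k-1,\ell-1}$.
\end{enumerate}
In each of them, $\delta\ge\delta^{PM}_{k,\ell}\ge1/2$ by~\eqref{eq:PM}.

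\begin{lemma}[Balancing lemma]\label{lem:bal}
Let $1/s\ll\beta,\gamma,1/k$ with $k(k-1)\mid s$. Let $R$ be a $k$-graph and $J$ a $(k-1)$-graph on the same $s$ vertices, with $\od_\ell(R),\od_{\ell-1}(J)\ge\delta+\gamma$. Then $(R,J)$ is $(j,\beta)$-balanced, where $j=2\lceil k\ln(1/\beta)\rceil+1$ in~\ref{S1}, $j=2$ in~\ref{S2}, and $j=1$ in~\ref{S3}.
\end{lemma}

\begin{proof}[Proof in settings~\ref{S1} and~\ref{S3}]
In all settings, $R$ has a perfect matching. In~\ref{S3} so does $J$, and hence $H_Jf\le\bar f$.

Consider~\ref{S1}. Write $\operatorname{osc}f=\max f-\min f$, and let $f$ attain its minimum at $w$. Since $\od_1(R)>1/2$, every vertex $u$ has a set $S\in L_R(u)\cap L_R(w)$. The edge $S+w$ shows that $Hf\le\max f-\operatorname{osc}f/(k-1)$ on $S$. Hence the same bound holds for $H^2f(u)$. As $H^2f\ge\min f$, we obtain
\[
\operatorname{osc}H^2f\le\Big(1-\frac1{k-1}\Big)\operatorname{osc}f.
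\]
So $\operatorname{osc}H^{j-1}f\le\beta$ for $f\colon V\to[0,1]$. Since $H$ does not increase the mean, $H^{j-1}f\le\bar f+\beta$ everywhere.
\end{proof}

Setting~\ref{S2} is treated in Section~\ref{sec:two}. It is not needed for Conjecture~\ref{conj} or Theorem~\ref{thm:all}.

\section{Weak hypergraph regularity lemma}\label{sec:reg}

The \emph{density} of a $p$-graph on disjoint sets $X_1,\dots,X_p$ is the proportion of transversals which are edges. These sets are \emph{$\eps$-regular} if replacing each $X_i$ by a subset of size at least $\eps|X_i|$ changes the density by at most $\eps$.

\begin{lemma}\label{lem:reg}
Let $1/n\ll1/t_1\ll\eps\ll\alpha,\gamma,1/k$ and $d=\gamma/20$. Let $G$ be an $n$-vertex $k$-graph with $\od_\ell(G)\ge\delta+\gamma$, and let $v\in V(G)$. There is a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $1/\eps\le t\le t_1$, $v\in V_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|=M$, and there are sets $Z_i\subseteq V_i$ of size $\alpha M/8$ for $i\in[t]$, such that the following holds.

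Let $R$ consist of the $k$-sets $I\subseteq[t]$ such that $G$ has density at least $2d$ on $(V_i)_{i\in I}$. For $u\in V(G)$, define the $(k-1)$-graph $J_u$ from $L_G(u)$ in the same way. Then
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} at most $\eps t^k$ of the $k$-sets of clusters are not $\eps$-regular in $G$, and at most $\eps t^{k-1}$ of the $(k-1)$-sets are not $\eps$-regular in $L_G(v)$;
\item\label{R2} $\od_\ell(R),\od_{\ell-1}(J_u)\ge\delta+3\gamma/4$ for all $u$;
\item\label{R3} $L_G(u)$ has density at least $d$ on $(Z_i)_{i\in I}$, for all $u$ and all $I\in J_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition satisfying~\ref{R1} is given by the weak hypergraph regularity lemma~\cite{Chung,FR}, in its standard simultaneous form, applied to $G$ and $L_G(v)$.

For~\ref{R2}, fix $\ell$ clusters. Choose $k-\ell$ further clusters at random, and then a random vertex from each of the $k$ clusters. These vertices form an edge with probability at least $\delta+\gamma-d$. The $k$-sets outside $R$ contribute at most $2d$ to this probability, so $\od_\ell(R)\ge\delta+\gamma-4d$. The same argument applies to $J_u$. Random sets $Z_i$ satisfy~\ref{R3} with high probability.
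\end{proof}

\section{From balance to embedding: proof of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:embed}

\subsection{Absorption lemma}

Let $G$ be an $n$-vertex $k$-graph. For a set $A$ of at most $k$ vertices, let $\pi(A)$ be the probability that $A$ and $k-|A|$ independent uniform vertices form an edge. Call $A$ \emph{rich} if $\pi(A)\ge2^{-|A|}$. In particular, a rich $k$-set is an edge. For a rich set $A$ with $1\le|A|<k$, let $U(A)$ be the set of $u\notin A$ such that $A+u$ is rich. By averaging, $|U(A)|\ge2^{-k}n$. If $a$ has degree one in a tree, we write $e_a$ for the edge containing it.

\begin{lemma}[Absorption lemma]\label{lem:abs}
Let $1/n\ll c\ll\alpha\ll\eta\ll\gamma,1/k$. Let $G$ be an $n$-vertex $k$-graph with $\od_\ell(G)\ge\delta^{PM}_{k,\ell}+\gamma$, and let $v\in V(G)$. Let $T_1$ be a $k$-loose tree rooted at $r$ with at most $2\eta n$ vertices. If $\ell=1$, assume that $\Delta_1(T_1)\le cn/\log n$. Let $L\subseteq V(T_1)-r$ be a set of at least $\eta n/k^2$ vertices of degree one, no two in the same edge.

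Then there is an embedding $\psi$ of $T_1$ with $\psi(r)=v$ and the following property. For every rich $A$ with $1\le|A|<k$ and every $w\notin\psi(V(T_1))$, at least $2\alpha n$ vertices $a\in L$ satisfy
\begin{equation}\label{eq:switch}
\psi(a)\in U(A)\qquad\text{and}\qquad\psi(e_a-a)+w\in E(G).
\end{equation}
\end{lemma}

\begin{proof}
Embed the edges from the root downwards. Map the children of each edge to a uniformly random ordered $(k-1)$-tuple of unused vertices in the link of the image of its parent. If a family of tuples in this link has density $\sigma$ in $V(G)^{k-1}$, then it is hit with conditional probability at least $\sigma-2k\eta$.

Fix $A$ and $w$, and let $\theta=\gamma2^{-k}/(100k)$. Call $p\in V(G)$ \emph{useful} if, with probability at least $\theta$, independent uniform vertices $u,u_1,\dots,u_{k-2}$ satisfy
\[
u\in U(A)\qquad\text{and}\qquad\{p,u_1,\dots,u_{k-2}\}\in L_G(u)\cap L_G(w).
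\]
Call $a\in L$ \emph{ready} if the parent of $e_a$ has a useful image. We claim that, with probability at least $1-n^{-2k}$, either $w$ is used or at least $|L|/(80k)$ vertices are ready.

If $\ell\ge2$, then $\pi(A')\ge(1+\gamma)/2$ for every pair $A'$. So every $p\ne w$ is useful, and the claim follows.

Suppose that $\ell=1$. By~\eqref{eq:PM}, every link has density at least $5/9$. So for uniform $u\in U(A)$, a random $(k-1)$-tuple lies in $L_G(u)\cap L_G(w)$ with probability at least $1/9$. Tuples with an entry that is not useful contribute at most $k2^k\theta\le1/100$ to this. Hence the proportion $h$ of useful vertices satisfies $h^{k-1}\ge1/10$. This gives $h\ge0.31$ and $(1-h)^{k-1}<1/2$. Therefore, in every link, the tuples with a useful entry have density at least $1/18$. By symmetry, each child receives a useful image with conditional probability at least $1/(20k)$.

At least $|L|/2$ of the edges $e_a$ have a parent other than $r$. Embedding one edge makes at most $k\Delta_1(T_1)$ vertices ready. So the claim follows from~\eqref{eq:chernoff} with $\mu=|L|/(40k)$ and $C=kcn/\log n$.

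When the edge of a ready vertex is embedded, \eqref{eq:switch} holds with conditional probability at least $\theta/2$. By~\eqref{eq:chernoff} again, with probability at least $1-2n^{-2k}$, either $w$ is used or \eqref{eq:switch} holds for at least $\theta|L|/(320k)\ge2\alpha n$ vertices. A union bound over $A$ and $w$ completes the proof.
\end{proof}

\subsection{Embedding an almost spanning tree}

\begin{lemma}\label{lem:almost}
Let $1/n\ll c\ll\alpha,\gamma,1/k$. Let $G$ be an $n$-vertex $k$-graph with $\od_\ell(G)\ge\delta+\gamma$, and let $v\in V(G)$. Let $T$ be a $k$-loose tree rooted at $r$ with at most $(1-\alpha)n$ vertices. Assume that $\Delta_1(T)\le n^c$ in~\ref{S1}, that $\Delta_1(T)\le cn$ in~\ref{S2}, and that all vertices other than $r$ have degree at most $cn$ in~\ref{S3}. Then there is an embedding $\psi$ of $T$ in $G$ with $\psi(r)=v$.
\end{lemma}

\begin{proof}
Choose constants with $k(k-1)\mid s$ and
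\[
c\ll\xi\ll1/t_1\ll\eps\ll1/s\ll\beta\ll\alpha,\gamma,1/k.
\]
Let $j$ be as in Lemma~\ref{lem:bal}. Apply Lemma~\ref{lem:reg} to $G$ and Lemma~\ref{lem:cut} to $T$. Call a vertex \emph{shallow} if it has depth between $1$ and $j-1$ in some $W$-branch. The number of shallow vertices is at most $|W|(kn^c)^j$ in~\ref{S1}, at most $k|W|cn$ in~\ref{S2}, and zero in~\ref{S3}. So it is always at most $\beta n/2$.

Set $\psi(r)=v$. We embed the branches in order, using only vertices of $V_1\cup\dots\cup V_t$. The sets $Z_i$ are used only for the children of the first edge of a branch whose root is not $r$. Thus at most $k|W|cn$ of their vertices are ever used.

Let $x_i$ be the current number of used vertices in $V_i$. Let $\bar x\le(1-\alpha/2)M$ be the mean of $x_1,\dots,x_t$, and let $\Phi=\sum_i(x_i-\bar x)^2$. We ensure that a branch with $b$ non-root vertices, $b'$ of them shallow, increases $\Phi$ by at most
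\begin{equation}\label{eq:pot}
6\beta Mb+2Mb'+b^2.
\end{equation}
Since $b\le k\xi n\le\beta M$, this gives $\Phi\le8\beta Mn$ at all times. Let $B$ be the next branch, with root $w$, and let $u=\psi(w)$.

\smallskip\noindent\emph{Choosing the clusters.} Call $i\in[t]$ \emph{free} if $x_i\le(1-\alpha/4)M$. The bound on $\Phi$ shows that all but $\sqrt\beta\,t$ indices are free. Let $Q$ be a uniformly random $s$-set of free indices. By~\ref{R1} and~\ref{R2}, with probability at least $1-\beta$ we have
\[
\od_\ell(R[Q]),\ \od_{\ell-1}(J_u[Q])\ge\delta+\gamma/2,
\]
and $Q$ contains none of the irregular sets in~\ref{R1}. The average of $x_i$ over the free indices is at most $\bar x$. So we can fix such a $Q$ on which this average is at most $\bar x+2\beta M$.

By Lemma~\ref{lem:bal}, the pair $(R[Q],J_u[Q])$ is $(j,\beta)$-balanced. Let $\phi$ be given by Lemma~\ref{lem:hom} with $y(i)=x_i/M$, and put $b_i=|\phi^{-1}(i)|$. Then $\sum_ib_ix_i\le b(\bar x+3\beta M)+b'M$. If each $a\in V(B)-w$ is embedded into $V_{\phi(a)}$, then $\Phi$ increases by
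\[
2\sum_ib_i(x_i-\bar x)+\sum_i(b_i-b/t)^2,
\]
which is at most~\eqref{eq:pot}.

\smallskip\noindent\emph{Embedding the branch.} For $i\in Q$, let $U_i$ be the set of vertices of $V_i\setminus Z_i$ which are unused before we start on $B$. Then $|U_i|\ge\alpha M/8$. Call a vertex of $V_i$ \emph{typical} if its link has density at least $d$ on $(U_{i'})_{i'\in I-i}$ for every edge $I\ni i$ of $R[Q]$. By regularity, at most $s^{k-1}\eps M$ vertices of $V_i$ are not typical.

We embed $B$ edge by edge according to $\phi$, using typical vertices only. The children of the first edge go to the sets $Z_i$ if $w\ne r$, and to the sets $U_i$ if $w=r$. The link of $u$ has density at least $d$ on the required sets, by~\ref{R3} in the first case and by regularity of $L_G(v)$ in the second. The children of later edges go to the sets $U_i$, and the same density bound holds because the image of the parent is typical.

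In each required set, the number of vertices which are used or not typical is at most
\[
k|W|cn+k\xi n+s^{k-1}\eps M<\frac dk\cdot\frac{\alpha M}8.
\]
So a suitable edge always exists.
\end{proof}

\subsection{Completing the embedding}\label{sec:complete}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
For Theorem~\ref{thm:all}, we use setting~\ref{S3}. This also covers the case $\ell=k-1$ of Theorem~\ref{thm:main}. For the other cases of Theorem~\ref{thm:main}, we use~\ref{S2} when it applies and~\ref{S1} otherwise. Let
\[
1/n\ll c\ll1/q_0\ll c_0\ll\alpha\ll\eta\ll\gamma,1/k.
\]

\noindent\textbf{Step 1: find absorbers.} Let $W_0$ be given by Lemma~\ref{lem:cut} with $\xi=\eta/k$. Let $T_1$ be the union of an initial segment of the $W_0$-branches, with $\eta n\le|V(T_1)|\le2\eta n$.

The tree $T_1$ has $(k-1)e(T_1)+1$ vertices and degree sum $ke(T_1)$. As $k\ge3$, at least $e(T_1)$ of its vertices have degree one. Those outside $W_0$ also have degree one in $T$. Choosing at most one of them from each edge, we obtain a set $L$ with $|L|\ge\eta n/k^2$. Let $\psi$ be the embedding of $T_1$ given by Lemma~\ref{lem:abs}.

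\smallskip\noindent\textbf{Step 2: extend to an almost spanning tree.} Delete deepest edges outside $T_1$ from $T$, one at a time, to obtain a subtree $T'\supseteq T_1$ which misses between $\alpha n$ and $\alpha n+k$ vertices.

Let $d_1\ge d_2\ge\cdots$ be the degrees of $T'$. They sum to at most $2n$, and the harmonic series diverges. So $d_{q+1}\le c_0^2n/q$ for some $q$ with $|W_0|\le q\le q_0$. Let $W$ consist of $W_0\cap V(T')$ and $q$ vertices of largest degree. For $w\in W$, let $F_w$ be the union of the $W$-branches of $T'$ at $w$ which are not in $T_1$. Every vertex of $F_w$ other than $w$ has degree at most $c_0^2n/q$ in $F_w$.

Choose disjoint random sets $U_w\subseteq V(G)\setminus\psi(V(T_1))$ for $w\in W$, with
\[
|U_w|=(1+\alpha/2)(|V(F_w)|-1)+\frac{\alpha n}{4q}.
\]
There is room for them since $|W|\le2q$. With high probability, $\od_\ell(G[U_w+u])\ge\delta+\gamma/2$ for all $w\in W$ and $u\in V(G)$. Now take the vertices $w\in W$ in order of increasing depth, and embed $F_w$ into $G[U_w+\psi(w)]$ with its root at $\psi(w)$. This is possible by Lemma~\ref{lem:almost}, with $(c_0,\alpha/4,\gamma/2)$ in place of $(c,\alpha,\gamma)$. We have extended $\psi$ to $T'$.

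\smallskip\noindent\textbf{Step 3: extend to $T$.} We restore the deleted edges in reverse order. Let $e$ be the next one, let $p$ be its parent, and let $w_1,\dots,w_{k-1}$ be distinct uncovered vertices. The set $A_0=\{\psi(p)\}$ is rich. For $i=1,\dots,k-1$, choose a vertex $a_i\in L$ which has not yet been moved and satisfies~\eqref{eq:switch} for $(A_{i-1},w_i)$. Put $A_i=A_{i-1}+\psi(a_i)$. Such choices exist because fewer than $2\alpha n$ vertices are ever moved.

The set $A_{k-1}$ is an edge. Map the children of $e$ onto $A_{k-1}\setminus A_0$, and move each $a_i$ to $w_i$. Only vertices of $L$ are ever moved, and no edge contains two of them. So the result is an embedding, and~\eqref{eq:switch} is unaffected for the unmoved vertices of $L$. Covered vertices stay covered, and $r$ is never moved. At the end we have the required embedding of $T$.
\end{proof}

\section{Two-step lemma}\label{sec:two}

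It remains to prove Lemma~\ref{lem:bal} in setting~\ref{S2}. Throughout this section, $\delta=\delta^{PM}_{k,\ell}$ and $m=k-\ell\ge2$.

\subsection{Reduction to weighted pairs}

It is convenient to allow repeated vertices. A \emph{weighted pair} $(R,J)$ consists of a finite set $V$ with a probability measure of full support, a family $R$ of $k$-multisets, and a family $J$ of $(k-1)$-multisets. A \emph{random tuple} $S$ has $m$ independent entries drawn from this measure. The pair is \emph{dense} if $\Prob(A+S\in R)>\delta$ for every $\ell$-multiset $A$, and $\Prob(A+S\in J)>\delta$ for every $(\ell-1)$-multiset $A$. We define $H$ and $H_J$ as before, and $\bar f$ is the mean with respect to the measure.

\begin{lemma}[Two-step lemma]\label{lem:two}
In setting~\ref{S2}, every dense weighted pair satisfies $H_JHf\le\bar f$ for all $f\colon V\to\mathbb R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bal} in setting~\ref{S2}]
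Let $f\colon V\to[0,1]$. Partition $V$ according to the values of $\lfloor3f/\beta\rfloor$ and $\lfloor3Hf/\beta\rfloor$, and discard the classes with fewer than $k$ vertices. This removes $O(k/\beta^2)$ vertices.

Weight the remaining classes in proportion to their sizes. Let $\tilde R$ and $\tilde J$ consist of the multisets of classes which arise from edges of $R$ and $J$. Every multiset of at most $\ell$ classes has distinct representatives, so $(\tilde R,\tilde J)$ is dense. Let $\tilde H$ be its operator, and let $\tilde f(C)=\max_{u\in C}f(u)$.

Each class $C$ contains a vertex $u$ with $Hf(u)\le\tilde H\tilde f(C)$. So $Hf\le\tilde H\tilde f(C)+\beta/3$ on all of $C$. The mean of $\tilde f$ is at most $\bar f+2\beta/3$. Hence Lemma~\ref{lem:two} gives $H_JHf\le H_{\tilde J}\tilde H\tilde f+\beta/3\le\bar f+\beta$.
\end{proof}

In the rest of the section, we suppose that Lemma~\ref{lem:two} fails for some $f$. Then $f$ is not constant. After an increasing affine change, $f$ becomes a function $X\ge0$ with $\bar X=1$ and $X(o)=0$ for some vertex $o$. Put $\zeta=(k-1)HX$. Our assumption is that
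\begin{equation}\label{eq:fail}
\zeta(S)>(k-1)^2\qquad\text{for all }S\in J.
\end{equation}
Theorem~\ref{thm:feige} and~\eqref{eq:PM} have the following consequence.
\begin{enumerate}[label=(F)]
\item\label{F} If $g\ge0$, then every family of tuples of probability greater than $\delta$ contains a tuple $S$ with $g(S)\le k\bar g$.
\end{enumerate}
Apply this with $g=X$ to the tuples which form an edge with a given vertex and $\ell-1$ copies of $o$. This shows that $\zeta\le k$ everywhere. Let $\cL$ be the family of tuples which form an edge with $\ell$ copies of $o$. Then $\Prob(\cL)>\delta$, and
\begin{equation}\label{eq:L}
\zeta(w)\le X(S)-X(w)\qquad\text{for all }w\in S\in\cL.
\end{equation}

\subsection{A stability form of Feige's inequality}

The induction in the next proof is the one used by Milojevi\'c and Sudakov~\cite{MS} to prove Theorem~\ref{thm:feige}, which builds on~\cite{HN,Ling}. We run it for a general down-set, and we keep track of a conditional mean.

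\begin{lemma}\label{lem:stab}
Let $\ell\ge2$. Let $g_1,\dots,g_m$ be independent copies of a nonnegative random variable which takes finitely many values and has mean $\mu$, where $1\le\mu<k/(m+1)$. Let $\cE\subseteq[0,\infty)^m$ be a permutation-invariant down-set containing all points with coordinate sum less than $k$. Write $\cE$ also for the event $(g_1,\dots,g_m)\in\cE$. If $\Prob(\cE)<(1-1/k)^m$, then
\[
\E[g_1\mid\cE]\le\frac{k(\mu-1)}{\ell-1}.
\]
\end{lemma}

\begin{proof}
We start with a claim about independent variables $Y_1,\dots,Y_m$, each taking at most two values and satisfying $\E Y_i-\min Y_i\le1$. Let $\Sigma=\sum_iY_i$, let $\lambda>\E\Sigma+1$, and let $\cE$ be a decreasing event containing $\{\Sigma<\lambda\}$. Put
\[
b=\E\Sigma-\E[\Sigma\mid\cE]\qquad\text{and}\qquad\rho=\lambda-\E[\Sigma\mid\cE].
\]
By Harris' inequality $b\ge0$, so $\rho>1$. We claim that
\begin{equation}\label{eq:safe}
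\Prob(\cE)\ge(1-1/\rho)^b.
\end{equation}

We use induction on the number of non-constant variables. If there are none, then $\Prob(\cE)=1$. Otherwise, since $\sum_i\operatorname{Cov}(\Sigma,Y_i\mid\cE)=\operatorname{Var}(\Sigma\mid\cE)\ge0$, some non-constant $Y_i$ has nonnegative conditional covariance with $\Sigma$. If $u$ is its lower value, this says that $\E[\Sigma\mid\cE,Y_i=u]\le\E[\Sigma\mid\cE]$.

Replace $Y_i$ by $u$, and use primes for the new quantities. Then $\cE'\supseteq\cE$, the event $\cE'$ is independent of $Y_i$, and $\rho'\ge\rho$. By independence,
\[
\kappa:=\E[\Sigma\mid\cE']-\E[\Sigma\mid\cE]=b-b'=\E Y_i-u-(\rho'-\rho)\le1.
\]
Since $\Sigma\ge\lambda$ on $\cE'\setminus\cE$, we also have $\kappa\ge\rho(1-\Prob(\cE)/\Prob(\cE'))\ge0$. Therefore
\[
\Prob(\cE)\ge(1-\kappa/\rho)\Prob(\cE')\ge(1-1/\rho)^\kappa(1-1/\rho')^{b'}\ge(1-1/\rho)^b,
\]
which proves~\eqref{eq:safe}.

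Now let $Y_i=g_i/\mu$ and $\lambda=k/\mu=m+\eta$, so that $1<\eta\le\ell$. Define $\Sigma$ and $b$ as above. For two-valued variables, \eqref{eq:safe} says that $\Prob(\cE)h(b)\ge1$, where
\[
h=e^F\qquad\text{and}\qquad F(b)=\int_{\eta-1}^{\eta}\frac b{b+y}\,dy.
\]
The function $h$ is concave on $[0,\infty)$, because
\[
F'(b)^2\le\int_{\eta-1}^\eta\frac{y^2}{(b+y)^4}\,dy\le\int_{\eta-1}^\eta\frac{2y}{(b+y)^3}\,dy=-F''(b).
\]
In general, the law of each $Y_i$ is a finite mixture of laws with mean $1$ and at most two values. Let $P_\omega$ and $b_\omega$ be the values of $\Prob(\cE)$ and $b$ given the choice $\omega$ of components. Then $\E P_\omega=\Prob(\cE)$ and $\E[P_\omega b_\omega]=\Prob(\cE)b$. So Jensen's inequality gives
\[
1\le\E[P_\omega h(b_\omega)]\le\Prob(\cE)h(b).
\]

Put $\vartheta=(\eta-1)/(\ell-1)\in(0,1]$. If $b\le\vartheta m$, then
\[
F(b)\le\int_0^1\frac{\vartheta m}{\vartheta m+\vartheta(\ell-1)+\vartheta y}\,dy=m\ln\frac k{k-1},
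\]
which contradicts the bound on $\Prob(\cE)$. Hence $b>\vartheta m$. By symmetry,
\[
\E[g_1\mid\cE]=\mu(1-b/m)\le\mu(1-\vartheta)=\frac{k(\mu-1)}{\ell-1}.\qedhere
\]
\end{proof}

\subsection{The case $\ell\ge2$}

Let $z=k-1-\zeta\ge-1$, and put $x=\bar z$, $Z=\max z$ and $\zeta_0=\min\zeta$. By~\eqref{eq:fail}, $z(S)<0$ for all $S\in J$. We use $J$ to bound $\zeta_0$ from below and $\cL$ to bound it from above. Define
\[
g=\frac{(m-1)X+z+1}m\ge0,\qquad\text{so that}\qquad\mu:=\bar g=1+\frac xm.
\]
Summing~\eqref{eq:L} over $w\in S$ shows that $g(S)\ge k$ for all $S\in\cL$. By~\ref{F}, $\mu\ge1$. So $Z\ge x\ge0$, and $Z>0$ since $z$ is not identically zero.

\smallskip\noindent\emph{The lower bound.} With probability greater than $1/2$, a random tuple $S$ forms an edge of $J$ with $\ell-1$ copies of a vertex maximising $z$. In that case $z(S)<-Z$. The variable $z(S)$ has mean $mx$ and variance at most $m(Z-x)(1+x)$. So Cantelli's inequality gives $(Z+mx)^2<m(Z-x)(1+x)$, that is,
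\begin{equation}\label{eq:cant}
Z\big(m(1-x)-Z\big)>mx\big(1+(m+1)x\big).
\end{equation}
In particular, $0<Z<m(1-x)$. As $\zeta_0=k-1-Z\ge m+1-Z$, we deduce that
\begin{equation}\label{eq:low}
\zeta_0>1+mx+\frac{x(1+(m+1)x)}{1-x}=\frac{1+mx+x^2}{1-x}.
\end{equation}
The left side of~\eqref{eq:cant} is at most $m^2(1-x)^2/4$, which gives $(2m+4)x+(3m+4)x^2<m$. This forces
\begin{equation}\label{eq:x}
(3m+1)x<m,
\end{equation}
since otherwise $(3m+4)x^2\ge mx$ and so $(3m+4)x<m$.

\smallskip\noindent\emph{The upper bound.} Let $g_1,\dots,g_m$ be the values of $g$ on a random tuple. Let $\cE$ be the event that their sum is less than $k$, or that some $m-1$ of them have sum less than $(m-1)\zeta_0/m$. By~\eqref{eq:L} and $g\ge(m-1)X/m$, this event is disjoint from $\cL$. So $\Prob(\cE)<(1-1/k)^m$. By~\eqref{eq:x}, $\mu<k/(m+1)$. Lemma~\ref{lem:stab} now shows that $a:=\E[g_1\mid\cE]$ satisfies
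\[
ma\le\frac{kx}{\ell-1}\le(m+2)x.
\]
The event $\mathcal F=\{g_2+\dots+g_m<(m-1)\zeta_0/m\}$ is contained in $\cE$ and is independent of $g_1$. By Markov's inequality, applied conditionally on $\cE$,
\[
a\,\Prob(\cE)\ge\mu\,\Prob(\mathcal F)\ge\mu\,\Prob(\cE)(1-ma/\zeta_0).
\]
Thus $\zeta_0(m+x-ma)\le(m+x)ma$, and hence
\[
\zeta_0\big(m-(m+1)x\big)\le(m+2)x(m+x).
\]
The bracket on the left is positive by~\eqref{eq:x}. Substituting~\eqref{eq:low} and expanding, we obtain
\[
m-(3m+1)x+(m-2)x^2+x^3<0.
\]
This contradicts~\eqref{eq:x}, since $m\ge2$ and $x\ge0$.

\subsection{The case $\ell=1$ and $k\ge500$}

Here $m=k-1$ and $\delta=1-(1-1/k)^m>0.63$. Put $\theta=X+\zeta-k\le X$. By~\eqref{eq:L},
\begin{equation}\label{eq:theta}
X(S)\ge k+\max_S\theta\qquad\text{for all }S\in\cL.
\end{equation}
If also $S\in J$, then~\eqref{eq:fail} gives $\theta(S)>1+\max_S\theta$. This forces $\max_S\theta>0$, so $\theta(S)>1$ on $\cL\cap J$.

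After splitting a vertex into two copies if necessary, there are a set $D$ of measure $1/10$ and a number $\tau$ such that $\theta\ge\tau$ on $D$ and $\theta\le\tau$ outside $D$. Call a tuple \emph{standard} if it has between $1$ and $m/5$ entries in $D$. By Chernoff's bound, a random tuple is not standard with probability at most $2e^{-m/30}$. Define
\[
\chi=(\theta-\tau^+)^+\qquad\text{and}\qquad g=X-5\chi/m.
\]
Then $\chi$ vanishes outside $D$ and $0\le\chi\le X$, so $g\ge0$. For standard $S$, we have $5\chi(S)/m\le\max_S\chi\le\max_S\theta-\tau$. By~\eqref{eq:theta},
\begin{equation}\label{eq:gS}
g(S)\ge k+\tau\qquad\text{for all standard }S\in\cL.
\end{equation}

We claim that $k+\tau>0$ and
\begin{equation}\label{eq:gbar}
\Big(k+\frac1{2m}\Big)\bar g\le k+\tau.
\end{equation}
This is clear if $\tau\ge1/(2m)$. Otherwise, consider the standard tuples in $\cL\cap J$. They have probability at least $2\delta-1-2e^{-m/30}>1/4$. If $\tau\ge0$, then each of them satisfies $\chi(S)>1-m\tau>1/2$, so $\bar g\le1-5/(8m^2)$. If $\tau<0$, then each satisfies $\chi(S)>1-4m\tau/5$, so $\bar g\le1+\tau/m-5/(4m^2)$; as $\bar g\ge0$, this gives $k+\tau>0$. In both cases
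\[
\bar g\le\frac{k+\tau}k\Big(1-\frac1{2m^2}\Big),
\]
and~\eqref{eq:gbar} follows.

By~\eqref{eq:gS}, \eqref{eq:gbar} and Theorem~\ref{thm:feige},
\[
\Prob(\cL)\le1-\Big(1-\frac1{k+1/(2m)}\Big)^m+2e^{-m/30}\le\delta-\frac1{2ek(k+1)}+2e^{-m/30}.
\]
For $k\ge500$ this is less than $\delta$, a contradiction.

\subsection{The case $(k,\ell)=(3,1)$}

Here $m=2$, $\delta=5/9$ and $\zeta\le3$. Let $p(y)=\Prob(\zeta>y)$ and $q(y)=\Prob(X>y)$. By~\eqref{eq:L}, no pair in $\cL$ has one entry with $\zeta>y$ and the other with $X\le y$. So, for each $y$,
\[
2p(1-q)-\min\{p,1-q\}^2<4/9.
\]
The left side is non-decreasing in $p$ and in $1-q$. Substituting values gives the following implications.
\[
\begin{array}{c|ccccccccccc}
\text{if }p\ge&.3&.33&.37&.5&.6&2/3&.68&.745&5/6&.85&.9\\\hline
\text{then }q>&.109&.16&.21&.305&.329&1/3&.45&.587&2/3&.677&.7
\end{array}
\]
Fix $y\in(0,1)$. Let $a=p(2+y)$, $b=p(2-y)$ and $c=p(y)$, so that $a\le b\le c$. By~\eqref{eq:fail}, both entries of a pair in $J$ have $\zeta>1$. Moreover, either both have $\zeta>2-y$ or one has $\zeta>2+y$. Hence
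\begin{equation}\label{eq:abc}
5/9<b^2+2a(c-b)\le c^2,
\end{equation}
and in particular $c>.745$. We show that $\sigma:=q(2+y)+q(2-y)+q(y)>1$.

\smallskip\noindent\textbf{Case 1: $b\ge.68$.} Then $\sigma>.45+.587$.

\smallskip\noindent\textbf{Case 2: $.5\le b<.68$.} If $a\ge.3$, then $\sigma>.109+.305+.587$. Otherwise, \eqref{eq:abc} gives $c>b+(5/9-b^2)/.6$. For $b$ in $[2/3,.68)$, $[.6,2/3)$ and $[.5,.6)$, this implies $c>5/6$, $c>.85$ and $c>.9$, respectively. So $\sigma$ exceeds $1/3+2/3$, $.329+.677$ and $.305+.7$, respectively.

\smallskip\noindent\textbf{Case 3: $b<.5$.} If $a\ge.37$, then $\sigma>.21+.21+.587$. Otherwise, \eqref{eq:abc} gives
\[
b>\frac13,\qquad c>b+\frac{5/9-b^2}{.74}>.9,\qquad a>\frac{5/9-b^2}{2(1-b)}>.3.
\]
If $b\ge.37$, then $\sigma>.109+.21+.7$. If $b<.37$, then the last fraction exceeds $.33$, so $\sigma>.16+.16+.7$.

\smallskip
Integrating over $y\in(0,1)$ gives $\bar X\ge\int_0^3q(y)\,dy>1$, a contradiction. This completes the proof of Lemma~\ref{lem:two}. \qed

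\section{Concluding remarks}\label{sec:remark}

For $\ell=1$, the only place where we need $k=3$ or $k\ge500$ is Lemma~\ref{lem:two}. Proving that lemma for the remaining values of $k$ would answer the following question positively.

\begin{ques}
Let $\ell=1$ and $4\le k<500$. Does Theorem~\ref{thm:main} hold for all trees with $\Delta_1(T)\le cn/\log n$?
\end{ques}

The example showing that Theorem~\ref{thm:all} is sharp relies on prescribing the image of the root. Without this requirement, Theorem~\ref{thm:all} places the threshold for all spanning loose trees between $\delta^{PM}_{k,\ell}$ and $\delta^{PM}_{k-1,\ell-1}$. The first case in which these differ is $(k,\ell)=(4,2)$, where they are $1/2$ and $5/9$.

\begin{ques}
Let $2\le\ell<k$ and $\gamma>0$. Does every sufficiently large $k$-graph $G$ with $\od_\ell(G)\ge\delta^{PM}_{k,\ell}+\gamma$ contain every spanning $k$-loose tree?
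\end{ques}

\end{document}
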